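\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\exc}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}

\title{A short proof of partial regularity for free interfaces\\ with bulk and surface energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esposito and Lamberti on the regularity and the singular
set of interfaces that minimize perimeter plus a two-phase quadratic energy with H\"older
coefficients. One blow-up, at the scale where a weighted quantity first becomes large, decouples
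the set from the function. It shows that the interface is an ordinary almost minimal boundary near
every point outside a set of dimension less than $n-1$. No energy bound, density bound, inner
variation or excess improvement for the coupled problem is needed. The only estimate used for the
function is Caccioppoli's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $\Omega\subset\R^n$ be open. Given $u_0\in H^1(\Omega)$, $0<d<|\Omega|$,
$\Lambda\ge0$ and $\alpha\in(\frac{n-1}{n},1]$, consider the problem of minimizing
\begin{equation}\label{P}\tag{$P$}
\int_\Omega\bigl[F(x,u,\nabla u)+\one_E\,G(x,u,\nabla u)\bigr]\,dx+P(E;\Omega)
+\Lambda\bigl||E|-d\bigr|^\alpha
\end{equation}
among sets $E\subset\Omega$ of finite perimeter and functions $u\in u_0+H^1_0(\Omega)$. Minimizers
are understood to have finite energy. The integrands are
\begin{align*}
F(x,s,z)&=a_{ij}(x,s)z_iz_j+a_i(x,s)z_i+a(x,s),\\
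G(x,s,z)&=b_{ij}(x,s)z_iz_j+b_i(x,s)z_i+b(x,s),
\end{align*}
where, for positive constants $\nu,N,L$,
\[
\nu|z|^2\le a_{ij}z_iz_j\le N|z|^2,\qquad \nu|z|^2\le b_{ij}z_iz_j\le N|z|^2,\qquad
\textstyle\sum_i(|a_i|+|b_i|)+|a|+|b|\le L .
\]
All coefficients are uniformly $\alpha$-H\"older in $x$ and uniformly $\beta$-H\"older in $s$, for
some $\beta>0$. Put $\gamma=1+n(\alpha-1)\in(0,1]$. As usual, sets are normalized so that
$\partial E$ is the closure of the reduced boundary $\partial^*E$.

\begin{theorem}[Esposito--Lamberti {\cite[Theorem 1]{EL2}}]\label{main}
Let $(E,u)$ minimize \eqref{P}. Then:
\begin{itemize}
\item[(a)] there is a relatively open set $\Gamma\subset\partial E$ that is a $C^{1,\mu}$
hypersurface for all $0<\mu<\gamma/2$;
\item[(b)] $\Ha^{n-1-\eps}((\partial E\setminus\Gamma)\cap\Omega)=0$ for some
$\eps=\eps(n,\nu,N,L)>0$.
\end{itemize}
\end{theorem}

\subsection*{Previous work}
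The model case of two constant isotropic conductivities was studied by Ambrosio and Buttazzo
\cite{AB} and by Lin \cite{Lin}, who proved that the singular set is $\Ha^{n-1}$-null. Lin and Kohn
\cite{LK} allowed dependence on $x$ and $u$. In the model case, the dimension bound $n-1-\eps$ is
due to Fusco and Julin \cite{FJ}, who also simplified Lin's proof, and to De Philippis and Figalli
\cite{DF}, who start from Lin's $\eps$-regularity theorem. Esposito and Lamberti extended the method
of \cite{FJ} to Lipschitz coefficients \cite{EL1} and then to H\"older coefficients \cite{EL2}.
See \cite{AR} for more general differential operators and \cite{ELP} for anisotropic surface
energies.

The difficulty is that the a priori bound on the bulk energy in a ball of radius $r$ is
$Cr^{n-1}$, the same order as the perimeter. The classical theory of almost minimal boundaries
requires a higher power of $r$. When the two conductivities are close, this better bound holds for
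every $E$, as Esposito and Fusco observed \cite{EF}. In general, decay of the bulk energy needs
flatness of $E$, and flatness needs small bulk energy. The proofs in \cite{FJ,EL1,EL2}, the simplest
I know, therefore rebuild De Giorgi's excess-decay scheme for the pair $(E,u)$.

\subsection*{What is new}
We obtain the better bound directly, by one blow-up (Proposition~\ref{key}). The classical theory of
the perimeter can then be used without modification. This removes the following parts of the proof
in \cite{EL2}:
\begin{itemize}
\item the energy upper bound and the H\"older continuity of $u$;
\item the gradient estimates for transmission problems and the decay lemmas based on them;
\item the density lower bound and the compactness theorem for minimizing pairs;
\item the height bound, Lipschitz approximation, reverse Poincar\'e inequality, inner variations
and excess improvement for minimizing pairs.
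\end{itemize}

The proof uses so little that it gives a more general statement. For a ball $B$, set
\[
\Psi(E;B)=\sup\bigl\{P(E;B)-P(E';B): E'\Delta E\Subset B\bigr\},\qquad
\cD(x,r)=r^{1-n}\int_{B_r(x)}|\nabla u|^2 .
\]
Let $f_0,f_1$ be Borel functions on $\Omega\times\R\times\R^n$ such that
\begin{equation}\label{struct}
\bigl|f_i(x,s,z)-A_i(x,s)z\cdot z\bigr|\le L(1+|z|),\qquad \nu I\le A_i\le 2NI,
\end{equation}
where the symmetric matrices $A_0,A_1$ are uniformly continuous on $\Omega\times\R$. Write
$f_E,A_E$ for $f_1,A_1$ when $x\in E$ and for $f_0,A_0$ when $x\notin E$.

\begin{theorem}\label{general}
Let $E$ have locally finite perimeter in $\Omega$, and let $u\in H^1_{\rm loc}(\Omega)$,
$\gamma\in(0,1]$, $C_0>0$. Suppose that for every ball $B=B_r(x)\Subset\Omega$,
\begin{align}
\int_B f_E(\cdot,u,\nabla u)&\le\int_B f_E(\cdot,w,\nabla w)
&&\text{for all }w\in u+H^1_0(B),\label{U}\\
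\Psi(E;B)&\le C_0\,r^{n-1}\bigl(\cD(x,r)+r^\gamma\bigr)&&\text{if }r\le1.\label{E}
\end{align}
Then the set
\[
\Gamma=\{x\in\partial^*E\cap\Omega:\ \cD(x,r)\to0\text{ as }r\to0\}
\]
is relatively open in $\partial E$. It is a $C^{1,\mu}$ hypersurface whenever $0<\mu\le\gamma/2$
and $\mu<1/2$. Moreover $\Ha^{n-1-\eps}((\partial E\setminus\Gamma)\cap\Omega)=0$ for some
$\eps=\eps(n,N/\nu)\in(0,1)$.
\end{theorem}

Thus uniform continuity of the leading coefficients suffices, the lower order coefficients need only
be bounded, and the two phases need not be ordered. The exponent $\gamma/2$ is attained when
$\alpha<1$.

\begin{proof}[Theorem \ref{general} implies Theorem \ref{main}]
Take $f_0=F$ and $f_1=F+G$, and let $A_0,A_1$ be the symmetric parts of $(a_{ij})$ and
$(a_{ij}+b_{ij})$. Varying $u$ with $E$ fixed gives \eqref{U}. Now vary $E$ in $B$ with $u$ fixed.
Since $t\mapsto t^\alpha$ is subadditive,
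\[
\Psi(E;B)\le\int_B|G(\cdot,u,\nabla u)|+\Lambda|B|^\alpha
\le C\int_B(1+|\nabla u|^2)+Cr^{n\alpha}.
\]
This gives \eqref{E}, because $n\alpha=n-1+\gamma\le n$.
\end{proof}

\section{Classical results used}\label{tools}

Let $\nn_E$ be the outer normal of $E$. For any centre $x$, on $\partial E$ or not, the excess is
\[
\exc_E(x,r)=r^{1-n}\min_{|\xi|=1}\int_{\partial^*E\cap B_r(x)}(1-\xi\cdot\nn_E)\,d\Ha^{n-1}
=\frac{P(E;B_r(x))-|D\one_E(B_r(x))|}{r^{n-1}} .
\]
It tends to $0$ as $r\to0$ if $x\in\partial^*E$ or $x\notin\partial E$. The integrand is
nonnegative, so
\begin{equation}\label{mono}
\exc_E(x,r)\le (R/r)^{n-1}\exc_E(y,R)\qquad\text{if }B_r(x)\subset B_R(y).
\end{equation}
The same inequality holds for $\cD$. A \emph{perimeter minimizer} is a set $M\subset\R^n$ of
locally finite perimeter with $\Psi(M;B)=0$ for all balls $B$.

Besides basic properties of Sobolev functions and sets of finite perimeter, we quote only the
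following results.

\begin{itemize}
\item[(A)] \emph{De Giorgi's lemma} \cite[Theorem 8.1]{Giu}. There is $\sigma=\sigma(n)>0$ such that,
if $M$ is a perimeter minimizer, $y\in\partial M$ and $\exc_M(y,r)<\sigma$, then
$\exc_M(y,r/2)\le\frac12\exc_M(y,r)$.

\item[(B)] \emph{Regularity of almost minimal boundaries} (Tamanini \cite{T1,T2}). Let $U$ be open
and $0<\mu<1/2$. Suppose $\Psi(E;B_r(x))\le Cr^{n-1+2\mu}$ for all $B_r(x)\Subset U$. Then
$\partial^*E\cap U$ is a $C^{1,\mu}$ hypersurface, relatively open in $\partial E$, and
$\Ha^\ell((\partial E\setminus\partial^*E)\cap U)=0$ for all $\ell>\max\{n-8,0\}$.

\item[(C)] \emph{Gehring's lemma} \cite[Chapter V]{Gia}. Let $0\le g\in L^1_{\rm loc}(\Omega)$ and
$0<q<1$. If $\fint_{B_r(x)}g\le C\bigl(\fint_{B_{2r}(x)}g^q\bigr)^{1/q}$ for all
$B_{2r}(x)\Subset\Omega$, then $g\in L^p_{\rm loc}(\Omega)$ for some $p=p(n,q,C)>1$.

\item[(D)] \emph{Density theorems} \cite[2.10.19]{Fed}, \cite[\S2.4.3]{EG}. Let $0<\ell<n$. If
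$h\in L^1_{\rm loc}$, then $r^{-\ell}\int_{B_r(x)}|h|\to0$ as $r\to0$ for $\Ha^\ell$-a.e.\ $x$.
If $S\subset\R^n$ is any set and $\Ha^\ell_\infty$ is the Hausdorff content, then
$\limsup_{r\to0}r^{-\ell}\Ha^\ell_\infty(S\cap B_r(x))>0$ for $\Ha^\ell$-a.e.\ $x\in S$.
\end{itemize}

Results (A) and (B) concern the perimeter alone and say nothing about the coupling. The work is to
establish the hypothesis of (B). It does not follow from \eqref{E} and (C); see the remark at the
end of the paper.

\section{Four simple lemmas}

From now on $(E,u)$ is as in Theorem~\ref{general}. The facts in this section are standard, and we
include their proofs for completeness.

\begin{lemma}[Caccioppoli]\label{cacc}
There are $C=C(N/\nu)$ and $K=K(\nu,N,L)$ such that, for $B_{2r}(x)\Subset\Omega$ and $c\in\R$,
\begin{equation}\label{eq:cacc}
\int_{B_r(x)}|\nabla u|^2\le C\int_{B_{2r}(x)}\Bigl(\frac{|u-c|^2}{r^2}+K\Bigr).
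\end{equation}
Consequently $|\nabla u|^2\in L^p_{\rm loc}(\Omega)$ for some $p=p(n,N/\nu)\in(1,2)$.
\end{lemma}

\begin{proof}
By \eqref{struct}, $\frac\nu2|z|^2-K_0\le f_i\le3N|z|^2+K_0$ with $K_0=L+L^2/(2\nu)$. Put
$K=K_0/(3N)$ and $I(t)=\int_{B_t(x)}|\nabla u|^2$, and let $J$ be the integral on the right of
\eqref{eq:cacc}. For $r\le t<t'\le2r$, take a Lipschitz cutoff $0\le\zeta\le1$ with $\zeta=1$ on
$B_t(x)$, $\zeta=0$ outside $B_{t'}(x)$ and $|\nabla\zeta|\le1/(t'-t)$. Testing \eqref{U} in
$B_{t'}(x)$ with $w=u-\zeta(u-c)$ gives
\[
I(t)\le Q\Bigl(I(t')-I(t)+\frac{r^2J}{(t'-t)^2}\Bigr),\qquad Q=\frac{12N}{\nu}.
\]
Hence $I(t)\le\theta I(t')+r^2J/(t'-t)^2$ with $\theta=Q/(Q+1)<1$. Iterate along the radii
$t_j=(2-\theta^{j/4})r$ to get $I(r)\le J(1-\theta^{1/4})^{-2}\sum_{j\ge0}\theta^{j/2}$. This is
\eqref{eq:cacc}.

Now let $c$ be the mean of $u$ on $B_{2r}(x)$. By \eqref{eq:cacc} and the Sobolev--Poincar\'e
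inequality, $g=|\nabla u|^2+K$ satisfies the hypothesis of (C), with $q=n/(n+2)$ and a constant
depending only on $n$ and $N/\nu$.
\end{proof}

The next proof is the finite difference argument known for periodic equations (cf.\ \cite{MS}).

\begin{lemma}[Liouville]\label{liou}
Let $A=A(y_n)$ be a bounded, measurable, uniformly elliptic matrix. Suppose that
$v\in H^1_{\rm loc}(\R^n)$ solves $\operatorname{div}(A\nabla v)=0$ and that
$\int_{B_R}|\nabla v|^2=o(R^n)$ as $R\to\infty$. Then $v$ is constant.
\end{lemma}

\begin{proof}
We show by induction on $m=0,\dots,n$ that a solution with $\int_{B_R}|\nabla v|^2=o(R^m)$ is
constant. The case $m=0$ is clear. Let $m\ge1$ and $h\perp e_n$. Then $w=v(\cdot+h)-v$ is a
solution, and
\[
\int_{B_R}w^2\le|h|^2\int_{B_{R+|h|}}|\nabla v|^2=o(R^m).
\]
Testing its equation with $\zeta^2w$, for a cutoff $\zeta$, gives
$\int_{B_R}|\nabla w|^2\le CR^{-2}\int_{B_{2R}}w^2=o(R^{m-2})$. So $w$ is constant by induction, and
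the constant is $0$ because $m\le n$. Hence $v=v(y_n)$, and the equation says that $A_{nn}v'$ is
constant. This constant is also $0$ because $m\le n$.
\end{proof}

\begin{lemma}[Limits of sets]\label{comp}
Suppose that, for every $R$, the sets $E_k$ have finite perimeter in $B_R$ for large $k$ and
$\Psi(E_k;B_R)\to0$. Then there is a perimeter minimizer $M$ such that, along a subsequence,
$\one_{E_k}\to\one_M$ a.e.\ and
\[
\exc_{E_k}(y,t)\to\exc_M(y,t)\qquad\text{for every }y\in\R^n\text{ and a.e. }t>0.
\]
\end{lemma}

\begin{proof}
Fix $y$ and a set $M'$ of locally finite perimeter, and write $B=B_t(y)$. Compare $E_k$ with
$(M'\cap B)\cup(E_k\setminus B)$ in a larger ball. For a.e.\ $t$ this gives
\begin{equation}\label{glue}
P(E_k;B)\le P(M';B)+\int_{\partial B}|\one_{E_k}-\one_{M'}|\,d\Ha^{n-1}+o(1).
\end{equation}
The choice $M'=\emptyset$ bounds the perimeters locally. By $BV$ compactness,
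$\one_{E_k}\to\one_M$ a.e.\ along a subsequence. By Fubini's theorem, for every $y$ and a.e.\ $t$ we
then have $\one_{E_k}\to\one_M$ in $L^1(\partial B)$. If $M'\Delta M\Subset B$, lower
semicontinuity and \eqref{glue} give
\[
P(M;B)\le\liminf P(E_k;B)\le\limsup P(E_k;B)\le P(M';B).
\]
So $M$ is a perimeter minimizer, and the choice $M'=M$ shows $P(E_k;B)\to P(M;B)$. Finally, for
a.e.\ $t$, $D\one_{E_k}(B)=\int_{\partial B}\one_{E_k}\nn_B\,d\Ha^{n-1}\to D\one_M(B)$.
\end{proof}

Fix $\delta=2^{-n}\sigma$, with $\sigma$ as in (A).

\begin{lemma}[Rigidity]\label{rigid}
Let $M$ be a perimeter minimizer with $\exc_M(0,R)\le\delta$ for a.e.\ $R\ge2$. Then $M$ is a
half-space, $\emptyset$ or $\R^n$. In particular $\exc_M\equiv0$.
\end{lemma}

\begin{proof}
If $\partial M$ is empty there is nothing to prove, so let $y\in\partial M$. By \eqref{mono},
$\exc_M(y,R)\le2^{n-1}\delta<\sigma$ for all large $R$. Fix $r>0$ and apply (A) $j$ times, starting
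from the radius $2^jr$. This gives $\exc_M(y,r)\le2^{-j}\sigma$ for all large $j$. So
$\exc_M(y,r)=0$ for all $r$. Thus $\nn_M$ is constant, and $M$ is a half-space.
\end{proof}

\section{The blow-up}

\begin{proposition}\label{key}
Let $0<\kappa<1$, and let $x_0\in\Omega$ satisfy
\begin{equation}\label{good}
\liminf_{r\to0}\bigl(\exc_E(x_0,r)+\cD(x_0,r)\bigr)=0.
\end{equation}
Then there is $\rho\in(0,1)$ such that $B_{2\rho}(x_0)\Subset\Omega$ and
\[
\Phi_\rho(x,r):=\exc_E(x,r)+\Bigl(\frac\rho r\Bigr)^{\kappa}\cD(x,r)\le\delta
\qquad\text{for all }x\in B_\rho(x_0),\ 0<r\le\rho .
\]
\end{proposition}

The main point is that the weight multiplies only $\cD$: we do not ask the excess to decay. Because
$\kappa>0$, the blow-up of $E$ does not feel $u$. Because $\kappa<1$, the blow-up of $u$ grows
slowly enough for Lemma~\ref{liou}. Proving an estimate by blow-up and a Liouville theorem follows
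Simon \cite{Sim}. The fact that flatness improves the decay of $\cD$ is central in \cite{FJ}, and the
persistence of small excess under weak almost minimality is studied in \cite{AP,GNR}. We use no
result from these papers.

\begin{proof}
\emph{Step 1: choice of scale.}
Choose $\rho_k\to0$ with $\eta_k:=(\exc_E+\cD)(x_0,2\rho_k)\to0$. Suppose that the conclusion fails
for every $\rho=\rho_k$, at a point $x_k\in B_{\rho_k}(x_0)$. Among the radii $r\le\rho_k$ with
$\Phi_{\rho_k}(x_k,r)>\delta$, choose one, $r_k$, that is larger than half their supremum. Then
\begin{equation}\label{stop}
\Phi_{\rho_k}(x_k,r_k)>\delta,\qquad
\Phi_{\rho_k}(x_k,r)\le\delta\quad\text{for }2r_k\le r\le\rho_k .
\end{equation}
Since $B_{r_k}(x_k)\subset B_{2\rho_k}(x_0)$, \eqref{mono} gives $\delta<(2\rho_k/r_k)^n\eta_k$.
Hence $r_k/\rho_k\to0$.

Let $c_k$ be the mean of $u$ on $B_{2r_k}(x_k)$, and set
\[
E_k=\frac{E-x_k}{r_k},\qquad
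\lambda_k=\bigl(r_k^{\kappa-1}\rho_k^{-\kappa}\bigr)^{1/2},\qquad
v_k(y)=\frac{u(x_k+r_ky)-c_k}{\lambda_kr_k}.
\]
We have $1/\rho_k\le\lambda_k^2\le1/r_k$, so $\lambda_k\to\infty$ and $\lambda_kr_k\to0$. A change
of variables gives
\[
\Phi_{\rho_k}(x_k,Rr_k)=\exc_{E_k}(0,R)+R^{1-n-\kappa}\int_{B_R}|\nabla v_k|^2 .
\]
So the first part of \eqref{stop} reads
\begin{equation}\label{big}
\exc_{E_k}(0,1)+\int_{B_1}|\nabla v_k|^2>\delta .
\end{equation}
The second part gives, for each $R\ge2$ and all large $k$,
\begin{equation}\label{small}
\exc_{E_k}(0,R)\le\delta,\qquad \int_{B_R}|\nabla v_k|^2\le\delta R^{n-1+\kappa}.
\end{equation}
We show that both terms in \eqref{big} tend to $0$ along a subsequence.

\smallskip
\emph{Step 2: the sets become flat.}
By \eqref{E} and \eqref{stop}, for each $R\ge2$ and large $k$,
\[
\Psi(E_k;B_R)\le C_0R^{n-1}\Bigl(\delta\Bigl(\frac{Rr_k}{\rho_k}\Bigr)^\kappa+(Rr_k)^\gamma\Bigr)
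\longrightarrow0 .
\]
As $\Psi$ increases with the ball, Lemma~\ref{comp} applies and gives a limit $M$. By \eqref{small}
and Lemma~\ref{rigid}, $M$ is a half-space, $\emptyset$ or $\R^n$. Hence, for a.e.\ $t>1$,
\[
\exc_{E_k}(0,1)\le t^{n-1}\exc_{E_k}(0,t)\longrightarrow t^{n-1}\exc_M(0,t)=0 .
\]

\emph{Step 3: the limit equation.}
The functions $v_k$ have mean zero on $B_2$ and satisfy \eqref{small}. Along a subsequence,
$v_k\to v$ weakly in $H^1_{\rm loc}(\R^n)$, strongly in $L^2_{\rm loc}$ and a.e. We may also assume
that the bounded matrices $A_i(x_k,c_k)$ converge to some $\bar A_i$, for $i=0,1$. Since
$r_k|y|+\lambda_kr_k|v_k(y)|\to0$ a.e., uniform continuity gives
\[
A^k(y):=A_E\bigl(x_k+r_ky,\ c_k+\lambda_kr_kv_k(y)\bigr)\longrightarrow
\bar A(y):=\one_M(y)\bar A_1+(1-\one_M(y))\bar A_0\qquad\text{a.e.}
\]
Let $\varphi\in C_c^\infty(B_R)$ and $w_k=v_k+\varphi$. Let $\omega$ be a modulus of continuity for
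$A_0$ and $A_1$. By \eqref{struct},
\begin{multline*}
\Bigl|\lambda_k^{-2}f_E\bigl(x_k+r_ky,\ c_k+\lambda_kr_kw_k,\ \lambda_k\nabla w_k\bigr)
-A^k\nabla w_k\cdot\nabla w_k\Bigr|\\
\le\omega\bigl(\lambda_kr_k\|\varphi\|_\infty\bigr)|\nabla w_k|^2
+L\bigl(\lambda_k^{-2}+\lambda_k^{-1}|\nabla w_k|\bigr).
\end{multline*}
The right side tends to $0$ in $L^1(B_R)$, and this includes the case $\varphi=0$. Therefore
\eqref{U}, rescaled, gives
\[
0\le\int_{B_R}\bigl(A^k\nabla w_k\cdot\nabla w_k-A^k\nabla v_k\cdot\nabla v_k\bigr)+o(1)
=\int_{B_R}A^k\nabla\varphi\cdot(2\nabla v_k+\nabla\varphi)+o(1).
\]
By dominated convergence $A^k\nabla\varphi\to\bar A\nabla\varphi$ in $L^2$, so
$0\le\int\bar A\nabla\varphi\cdot(2\nabla v+\nabla\varphi)$. Replace $\varphi$ by $t\varphi$, divide
by $|t|$ and let $t\to0^\pm$. We obtain $\operatorname{div}(\bar A\nabla v)=0$ in $\R^n$.

\smallskip
\emph{Step 4: the functions vanish.}
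By Step 2, after a rotation $\bar A$ depends only on $y_n$. By \eqref{small},
$\int_{B_R}|\nabla v|^2\le\delta R^{n-1+\kappa}=o(R^n)$. So $v$ is constant by Lemma~\ref{liou},
and $v=0$ because its mean on $B_2$ vanishes. Rescaling \eqref{eq:cacc} now gives
\[
\int_{B_1}|\nabla v_k|^2\le C\int_{B_2}\bigl(v_k^2+K\lambda_k^{-2}\bigr)\longrightarrow0 .
\]
Together with Step 2, this contradicts \eqref{big}.
\end{proof}

\section{Proof of Theorem \ref{general}}

Let $p\in(1,2)$ be as in Lemma~\ref{cacc}. Put $\eps=p-1$ and $\ell=n-p=n-1-\eps$, so that
$\ell>n-2\ge0$. Let $X$ be the set of points $x_0\in\Omega$ that satisfy \eqref{good}. The excess
tends to $0$ on $\partial^*E$, so $\Gamma\subset X$.

\subsection*{Regularity near $X$}
Let $0<\mu\le\gamma/2$ with $\mu<1/2$, and let $x_0\in X$. Apply Proposition~\ref{key} with
$\kappa=2\mu$ and put $U=B_\rho(x_0)$. For all $B_r(x)\Subset U$ we get
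$\cD(x,r)\le\delta(r/\rho)^{2\mu}$. Hence $\Gamma\cap U=\partial^*E\cap U$ and, by \eqref{E},
\[
\Psi(E;B_r(x))\le C_0\bigl(\delta\rho^{-2\mu}+1\bigr)\,r^{n-1+2\mu}.
\]
By (B), $\Gamma\cap U$ is a $C^{1,\mu}$ hypersurface, relatively open in $\partial E$, and
$\Ha^\ell((\partial E\setminus\Gamma)\cap U)=0$. Countably many such balls $U$ cover $X$. This
proves that $\Gamma$ is relatively open and of class $C^{1,\mu}$, and that
$\Ha^\ell((\partial E\setminus\Gamma)\cap X)=0$. It remains to show that
$\Ha^\ell(\Omega\setminus X)=0$.

\subsection*{The size of $\Omega\setminus X$}
As in \cite{FJ}, we combine higher integrability with Federer's blow-up argument. By H\"older's
inequality,
\[
\cD(x,r)^p\le C\,r^{-\ell}\int_{B_r(x)}|\nabla u|^{2p}.
\]
So Lemma~\ref{cacc} and (D) give $\cD(x,r)\to0$ for $\Ha^\ell$-a.e.\ $x\in\Omega$. If such a point
is not in $X$, it belongs to one of the sets
\[
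S_j=\Bigl\{x:\ B_{1/j}(x)\Subset\Omega,\ \ \lim_{r\to0}\cD(x,r)=0,\ \
\exc_E(x,r)\ge\tfrac1j\text{ for all }r\le\tfrac1j\Bigr\},\qquad j\in\mathbb N .
\]

Suppose that $\Ha^\ell(S_j)>0$ for some $j$. By (D) there are $x\in S_j$, $r_k\to0$ and $c>0$ such
that the sets $T_k=B_1\cap r_k^{-1}(S_j-x)$ satisfy $\Ha^\ell_\infty(T_k)\ge c$. Since
$\cD(x,r)\to0$, \eqref{E} shows that Lemma~\ref{comp} applies to $E_k=r_k^{-1}(E-x)$. Let $M$ be the
resulting perimeter minimizer.

By (B), $\Ha^\ell(\partial M\setminus\partial^*M)=0$. So there is an open set
$V\supset\partial M\setminus\partial^*M$ with $\Ha^\ell_\infty(V)<c$. Choose
$y_k\in T_k\setminus V$. Along a subsequence, $y_k\to y\notin V$. By Lemma~\ref{comp}, \eqref{mono}
and the definition of $S_j$, for a.e.\ $t>0$ we have
\[
\exc_M(y,t)=\lim_k\exc_{E_k}(y,t)\ge2^{1-n}\liminf_k\exc_{E_k}(y_k,t/2)\ge\frac{2^{1-n}}{j}.
\]
But $y\notin V$, so $y\in\partial^*M$ or $y\notin\partial M$. In both cases $\exc_M(y,t)\to0$ as
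$t\to0$, a contradiction. Thus every $S_j$ is $\Ha^\ell$-null, and
$\Ha^\ell(\Omega\setminus X)=0$. This proves Theorem~\ref{general}, and with it Theorem~\ref{main}.
\qed

\begin{remark}
Perimeter theory and higher integrability cannot replace Proposition~\ref{key}, as a standard
example shows. Fix $1<p<n$. Take disjoint balls $B_{2r_i}(x_i)$ with $\sum_i r_i^{n-p}<\infty$ that
accumulate at every point of a nowhere dense compact set of positive volume. Let
$E=\bigcup_iB_{r_i}(x_i)$. Extend the normal of $B_{r_i}(x_i)$ to a vector field supported in
$B_{2r_i}(x_i)$, with length at most $1$ and divergence bounded by $C/r_i$. The divergence theorem
gives
\[
\Psi(E;B)\le\int_Bg\quad\text{for all balls }B,\qquad
g=C\sum_ir_i^{-1}\one_{B_{2r_i}(x_i)}\in L^p .
\]
So \eqref{E} holds with an $L^p$ function in place of $|\nabla u|^2$, and yet $\partial E$ has
positive volume.
\end{remark}

\end{document}
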